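\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bwt}{\tilde{\mathbf{w}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bpsi}{\boldsymbol{\psi}}

\begin{document}
\title{Dispersion and Stability of Galilean Covariant Carroll--Field--Jackiw Electrodynamics in an Arbitrary Background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Galilean covariant Carroll--Field--Jackiw electrodynamics with all ten components of the symmetry--breaking tensor $v_{\mu\nu}$ present. At fixed Galilean mass $m$ the theory is equivalent to a four--component Schr\"odinger equation, whose exact dispersion relation we derive. Its norm is positive precisely when $|\bw|<2m$, where $w_i=v_{5i}$. The main result is a complete stability criterion: growing modes exist if and only if the background tensor has a real eigenvalue larger than twice the Proca constant and $m$ lies below a critical mass, which we find in closed form. We also solve the planar model with both Chern--Simons couplings. Finally, we show that the Podolsky extension has unbounded growth rates for every background that breaks boost invariance.
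\end{abstract}

\section{Introduction}

The Carroll--Field--Jackiw (CFJ) model \cite{CFJ} adds to Maxwell's theory a Chern--Simons--like term built from a constant four--vector. It is the CPT--odd photon sector of the minimal Standard Model Extension \cite{CK}, and it makes the vacuum birefringent. Its consistency depends on the background. A timelike vector produces exponentially growing waves, while a purely spacelike one does not \cite{CFJ,AK}. A large enough Proca mass removes the growing waves, as can be read from the propagator of \cite{CFS}.

Non--relativistic field theories can be written covariantly on a five--dimensional spacetime with a distinguished null direction \cite{Duval,Santos}. Belich, Santos and Valcarcel \cite{BSV} used this formalism to construct a Galilean CFJ theory. Its background is an antisymmetric tensor, made of three spatial vectors and a scalar $n$. Keeping only $n$, they obtained the two real frequencies
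\begin{equation}\label{old}
\omega=\frac{1}{2m}\left(\bk^2+\kappa^2\pm n|\bk|\right),
\end{equation}
where $\kappa$ is the Proca constant. They also treated special cases of a planar reduction, and noticed complex frequencies in a Podolsky extension with the same scalar background. The general background was left unsolved.

The closest other work comes from holography. For $\kappa=0$ the field equation of \cite{BSV} is that of five--dimensional Maxwell--Chern--Simons theory linearized about a constant field strength. Nakamura, Ooguri and Park \cite{NOP} found its dispersion relation for a purely electric field, which is tachyonic, and for a simple magnetic field, which is stable. A related instability had appeared in \cite{DH}. Those results concern evolution in a Lorentzian time. The Galilean problem is different, because the time is a null coordinate and the null momentum $m$ is held fixed. For instance, the background of \eqref{old} is the electric background of \cite{NOP}, and yet \eqref{old} is real.

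In this paper we find the dispersion relation for an arbitrary background and determine exactly when all frequencies are real, for every $m>0$ and $\kappa\geq0$. The answer is \eqref{mc}--\eqref{main}. To our knowledge, neither this criterion nor the critical mass that enters it has appeared before. Two of our tools are standard: the elimination of auxiliary fields on a null plane \cite{KS}, and the reality of the spectrum of a definite Hermitian pencil \cite{GLR}.

Section \ref{space} fixes the kinematics. Section \ref{theory} reduces the theory to a Schr\"odinger equation, and Section \ref{disp} gives its dispersion relation. The stability criterion is proved in Section \ref{stab}. Sections \ref{planar} and \ref{pod} deal with the planar and Podolsky models, and Section \ref{final} contains our conclusions.

\section{Galilean spacetime and the background tensor}\label{space}

We use coordinates $(\mathbf{x},x^4,x^5)$, with time $t=x^4$ and line element $\mathrm{d}\mathbf{x}^2-2\,\mathrm{d}x^4\mathrm{d}x^5$. The orientation is $\epsilon_{12345}=1$, so $\epsilon^{12345}=-1$. The distinguished null vector is $\xi=\partial_5$. A plane wave $e^{ip\cdot x}$ of Galilean mass $m>0$ has
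\begin{equation}
p_\mu=(\bk,-\omega,-m),\qquad \xi\cdot p=-m.
\end{equation}
We write
\begin{equation}
s=-p^2=2m\omega-\bk^2,\qquad X=\kappa^2-s .
\end{equation}
Changing $\omega$ at fixed $\bk$ adds a multiple of $\xi$ to $p^\mu$. Thus each $\bk$ labels a null line in the hyperplane $\xi\cdot p=-m$, and $s$ is an affine parameter along that line.

The constant background $v_{\mu\nu}=-v_{\nu\mu}$ is decomposed as in \cite{BSV}:
\begin{equation}
w_i=v_{5i},\qquad \tilde w_i=v_{4i},\qquad v_{ij}=\epsilon_{ijk}v_k,\qquad n=v_{54}.
\end{equation}
We put $w=|\bw|$. In the boosted frame
\begin{equation}\label{frame}
e_i=\partial_i+u_i\partial_5,\qquad e_4=\partial_4+u_i\partial_i+\tfrac12\bu^2\partial_5,\qquad e_5=\partial_5,
\end{equation}
the background has components
\begin{equation}\label{boost}
\begin{aligned}
\bw'&=\bw,\qquad n'=n+\bu\cdot\bw,\qquad \bv'=\bv+\bu\times\bw,\\
\bwt'&=\bwt-n\bu-\bu\times\bv-(\bu\cdot\bw)\bu+\tfrac12\bu^2\bw .
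\end{aligned}
\end{equation}
It is invariant under all boosts exactly when $\bw=\bv=0$ and $n=0$.

We shall need the vector
\begin{equation}
W^\nu=\tfrac18\epsilon^{\alpha\beta\rho\sigma\nu}v_{\alpha\beta}v_{\rho\sigma}
=\left(n\bv-\bw\times\bwt,\;-\bv\cdot\bw,\;\bv\cdot\bwt\right),
\end{equation}
which obeys $v_{\mu\nu}W^\nu=0$, and the two invariants
\begin{equation}
\begin{aligned}
I_1&=\tfrac12v_{\mu\nu}v^{\mu\nu}=\bv^2-2\,\bw\cdot\bwt-n^2,\\
I_2&=W^2=|n\bv-\bw\times\bwt|^2+2(\bv\cdot\bw)(\bv\cdot\bwt).
\end{aligned}
\end{equation}
The characteristic polynomial of $v^\mu{}_\nu$ is $\lambda(\lambda^4+I_1\lambda^2-I_2)=\lambda(\lambda^2-\cE^2)(\lambda^2+\cB^2)$, where
\begin{equation}\label{EB}
\cE^2=\tfrac12\Big(\sqrt{I_1^2+4I_2}-I_1\Big),\qquad
\cB^2=\tfrac12\Big(\sqrt{I_1^2+4I_2}+I_1\Big).
\end{equation}
If $I_2\geq0$, both numbers are non--negative and we take $\cE,\cB\geq0$. If $I_2<0$, then $W$ is timelike and $v$ is a two--form on the Euclidean space $W^\perp$, with two rotation rates $b_1,b_2$. In that case $I_1=b_1^2+b_2^2$ and $I_2=-b_1^2b_2^2$, so $\cE^2$ is real and negative.

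\section{The Galilean CFJ theory as a Schr\"odinger system}\label{theory}

The action of \cite{BSV} is
\begin{equation}\label{action}
I=\int\mathrm{d}^5x\left[-\tfrac14\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}-\tfrac12\kappa^2\mathcal A_\mu\mathcal A^\mu-\tfrac12\mathcal A_\nu\mathcal J^\nu\right],\qquad
\mathcal J^\nu=\tfrac14\epsilon^{\alpha\beta\rho\sigma\nu}v_{\alpha\beta}\mathcal F_{\rho\sigma}.
\end{equation}
Write $\mathcal F_{ij}=\epsilon_{ijk}B_k$, $\mathcal F_{i4}=E^{\rm m}_i$, $\mathcal F_{i5}=E^{\rm e}_i$ and $\mathcal F_{45}=f$. Then\footnote{Equation (23) of \cite{BSV} has a factor $1/2$ in the term $f\bv$. The coefficient given here is the one required by $\partial_\nu\mathcal J^\nu=0$. This term plays no role in \eqref{old}.}
\begin{equation}\label{J}
\begin{aligned}
\boldsymbol{\mathcal J}&=n\mathbf B-f\bv+\bw\times\mathbf E^{\rm m}-\bwt\times\mathbf E^{\rm e},\\
\mathcal J^4&=\bv\cdot\mathbf E^{\rm e}-\bw\cdot\mathbf B,\qquad
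\mathcal J^5=\bwt\cdot\mathbf B-\bv\cdot\mathbf E^{\rm m}.
\end{aligned}
\end{equation}
We keep all five components of $\mathcal A_\mu$. For $m\neq0$, setting $\mathcal A_4$ or $\mathcal A_5$ to zero, as in the electric and magnetic limits, is in general an additional constraint on the solutions.

For $\mathcal A_\mu=A_\mu e^{ip\cdot x}+\text{c.c.}$, the averaged Lagrangian is the Hermitian form
\begin{equation}
L=-\tfrac12\bar F_{\mu\nu}F^{\mu\nu}-\kappa^2\bar A_\mu A^\mu-\bar A_\nu J^\nu .
\end{equation}
We evaluate it in the frame \eqref{frame} with $\bu=\bk/m$, where $p'_\mu=(\mathbf 0,-s/2m,-m)$. This frame does not depend on $\omega$, and primes refer to it from now on. Introduce
\begin{equation}
\bpsi=\mathbf A'=\frac{\mathbf E^{\rm e}}{im},\qquad \chi=\frac{i\kappa}{m}A_5,\qquad f'=imA_4'-\frac{is}{2m}A_5 .
\end{equation}
For $\kappa>0$ this change of variables and its inverse are both polynomial in $\omega$ and $\bk$. We have $\mathbf B'=0$ and $\mathbf E^{{\rm m}\prime}=is\bpsi/2m$, and the three terms of $L$ become
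\begin{align}
-\tfrac12\bar F_{\mu\nu}F^{\mu\nu}&=s|\bpsi|^2+|f'|^2,\label{L1}\\
-\kappa^2\bar A_\mu A^\mu&=s|\chi|^2-\kappa^2|\bpsi|^2+2\kappa\,\mathrm{Re}(\bar f'\chi),\\
-\bar A_\nu J^\nu&=2\,\mathrm{Re}(\bar f'\,\bv'\cdot\bpsi)-i\bar\bpsi\cdot(\bc\times\bpsi),
\qquad \bc=\frac{s}{2m}\bw-m\bwt'.\label{L3}
\end{align}
Completing the square in $f'$, and setting $\Psi=(\bpsi,\chi)$, we find
\begin{equation}
L=|f'+\bv'\cdot\bpsi+\kappa\chi|^2+\Psi^\dagger(sN-K)\Psi .
\end{equation}
The Hermitian matrices $N$ and $K(\bk)$ are defined by
\begin{align}
\Psi^\dagger N\Psi&=|\bpsi|^2+|\chi|^2-\frac{i}{2m}\bar\bpsi\cdot(\bw\times\bpsi),\\
\Psi^\dagger K\Psi&=\kappa^2|\bpsi|^2+|\bv'\cdot\bpsi+\kappa\chi|^2-im\,\bar\bpsi\cdot(\bwt'\times\bpsi).
\end{align}
The field $f'$ is therefore auxiliary, and the remaining equations are
\begin{equation}\label{schr}
iN\partial_t\Psi=H\Psi,\qquad H=\frac{1}{2m}\left(\bk^2N+K(\bk)\right).
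\end{equation}
By \eqref{boost}, $H$ is a differential operator of second order. For $\kappa=0$ the component $A_5$ is pure gauge, $\chi$ drops out, and \eqref{schr} governs the three gauge--invariant fields $\bpsi$.

The conserved norm, associated with translations in $x^5$, is $\int\mathrm{d}^3x\,\Psi^\dagger N\Psi$. The eigenvalues of $N$ are $1$, $1$ and $1\pm w/2m$. Hence
\begin{equation}\label{unit}
\text{the norm is positive definite}\iff w<2m .
\end{equation}
In that range $N^{-1/2}H(\bk)N^{-1/2}$ is Hermitian for each $\bk$. All frequencies are then real and the evolution is unitary, however large $\bv$, $\bwt$ and $n$ may be. For $w>2m$ one polarization has negative norm, and we call it a ghost.

\section{Dispersion relation for an arbitrary background}\label{disp}

Let $C$ be the matrix defined by $C\bpsi=\bc\times\bpsi$. Then
\begin{equation}\label{matrix}
K-sN=\begin{pmatrix}X+iC+\bv'\bv'^{T}&\kappa\bv'\\ \kappa\bv'^{T}&X\end{pmatrix}.
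\end{equation}
The Schur complement of the last diagonal entry is
\begin{equation}\label{schur}
S=X+iC-\frac{s}{X}\bv'\bv'^T .
\end{equation}
The matrix $X+iC$ has eigenvalues $X$ and $X\pm|\bc|$, and
\[
\bv'^T\mathrm{adj}(X+iC)\,\bv'=X^2\bv'^2-(\bc\cdot\bv')^2 .
\]
The frequencies are thus the zeros of $D=X\det S$, that is,
\begin{equation}\label{D}
\boxed{D=X^4-X^2R+s\,\Pi^2=0,}
\end{equation}
where $R=\bc^2+s\bv'^2$ and $\Pi=\bc\cdot\bv'$. These are the values in the primed frame of the scalars
\begin{equation}\label{cov}
R=(v_{\mu\nu}p^\nu)(v^{\mu\rho}p_\rho)+I_1s,\qquad \Pi=W\cdot p .
\end{equation}
In the original frame they read
\begin{equation}\label{RPi}
\begin{aligned}
R&=|\bk\times\bv-m\bwt-\omega\bw|^2-2(\bwt\cdot\bk-n\omega)(\bw\cdot\bk+nm)+I_1s,\\
\Pi&=\bk\cdot(n\bv-\bw\times\bwt)+\omega\,\bv\cdot\bw-m\,\bv\cdot\bwt .
\end{aligned}
\end{equation}
The polynomial $D$ is a quartic in $s$ with leading coefficient $\det N=1-w^2/4m^2$. For $\kappa=0$ one factor $s$ belongs to the absent field $\chi$, and the remaining cubic gives the physical modes. If only $n$ is present, $D=X^2(X^2-n^2\bk^2)$ and we recover \eqref{old}.

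Suppose $w\neq2m$. Put $\omega=\varpi\bk^2$ and let $|\bk|\to\infty$. Then
\[
D/|\bk|^8\to(2m\varpi-1)^2\left[(2m\varpi-1)^2-w^2\varpi^2\right],
\]
so the four branches behave as
\begin{equation}
\omega\simeq\frac{\bk^2}{2m}\ \ \text{(twice)},\qquad \omega\simeq\frac{\bk^2}{2m\pm w}.
\end{equation}
In particular, the spectrum is bounded below in the unitary range \eqref{unit}.

When a ghost is present, the following test is useful:
\begin{equation}\label{test}
D>0\ \text{at some real }s_0<0\quad\Longrightarrow\quad\text{all frequencies at that }\bk\text{ are real}.
\end{equation}
Indeed, at $s_0$ we have $X>0$, and \eqref{schur} shows that $S$ has at least two positive eigenvalues. Since $\det S>0$, both $S$ and $K-s_0N$ are positive definite. A non--zero solution of $K\Psi=sN\Psi$ then satisfies $(s-s_0)\Psi^\dagger N\Psi=\Psi^\dagger(K-s_0N)\Psi>0$, so $s$ is real.

At $\omega=0$, equations \eqref{D} and \eqref{RPi} give $D=|\bk|^8+O(|\bk|^6)$. By \eqref{test}, complex frequencies can occur only in a bounded set of wave vectors. For $w\neq2m$ their growth rate is therefore bounded.

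\section{Stability and the critical mass}\label{stab}

We call the theory \emph{stable} if, for every real $\bk$, the polynomial $D$ has only real zeros in $\omega$. Wave vectors at which $D$ vanishes identically are disregarded; they can occur only when $w=2m$. Since $D$ has real coefficients, instability means that there is an exponentially growing mode. By Hurwitz's theorem on the zeros of limits, it suffices to test a dense set of $\bk$, and any limit of stable theories is stable.

Introduce
\begin{equation}
\Delta=\cE^2-4\kappa^2,\qquad \Sigma=\cE^2+\cB^2,\qquad \nu=\frac{\bv\cdot\bw}{w}.
\end{equation}
For $\Delta>0$, define the critical mass by $m_c=0$ if $w=0$, and otherwise by
\begin{equation}\label{mc}
m_c=\begin{cases}
\dfrac{w}{2}, & \cB^2-\nu^2\leq\Delta,\\[10pt]
\dfrac{w}{2\Sigma}\left[\sqrt{(\cE^2+\nu^2)(\cB^2+4\kappa^2)}+\sqrt{(\cB^2-\nu^2)\Delta}\,\right], & \cB^2-\nu^2>\Delta .
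\end{cases}
\end{equation}
We shall prove that, for every background, every $m>0$ and every $\kappa\geq0$,
\begin{equation}\label{main}
\boxed{\text{the theory is unstable}\iff \cE^2>4\kappa^2\ \text{ and }\ m<m_c .}
\end{equation}

We already know that the theory is stable for $w<2m$. It is also stable when $I_2<0$. In that case $W$ is timelike, so $W\cdot\xi\neq0$, and each null line contains a point with $\Pi=0$. At this point $p$ is a non--zero vector of the Euclidean space $W^\perp$. Hence $s<0$ and $|vp|^2\leq(b_1^2+b_2^2)p^2$, which means $R\leq0$. Then $D=X^2(X^2-R)>0$, and \eqref{test} applies. The main work concerns backgrounds with $\cE>0$.

\subsection{Normal form of the dispersion relation}\label{normal}

Let $\cE>0$. The eigenvectors of $v^\mu{}_\nu$ with eigenvalues $\pm\cE$ are null and span a timelike plane. On its Euclidean complement $V$, the tensor $v$ generates a rotation at rate $\cB$. Choose orthonormal components $p=(p_{\hat0},p_{\hat1},q_1,q_2,r)$ adapted to this splitting, with $r$ along the rotation axis, and put $q^2=q_1^2+q_2^2$. From \eqref{cov},
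\[
R=\cE^2r^2+\Sigma q^2+\cB^2s,\qquad \Pi^2=\cE^2\cB^2r^2 .
\]
Therefore
\begin{equation}\label{Phi}
D=X^2P\,(1-\Phi),\qquad P=X^2-\cB^2s,\qquad
\Phi=\frac{\cE^2r^2}{X^2}+\frac{\Sigma q^2}{P}.
\end{equation}
For $\kappa=0$ and $\cB=0$ this is the electric dispersion relation of \cite{NOP}.

Rotate the axes so that the projection of $\xi$ on $V$ is $(-\xi_\perp,0,\xi_r)$, with $\xi_\perp\geq0$. Let $\ell^2=\xi_\perp^2+\xi_r^2$. Computing $(v\xi)^2$ and $(W\cdot\xi)^2$ in the Galilean frame and in the adapted frame gives
\begin{equation}
w^2=\cE^2\ell^2+\cB^2\xi_\perp^2,\qquad (\bv\cdot\bw)^2=\cE^2\cB^2\xi_r^2 .
\end{equation}
It follows that
\begin{equation}\label{ell}
\cE^2\ell^2=\frac{\cE^2w^2+(\bv\cdot\bw)^2}{\Sigma},\qquad
\cB^2\xi_\perp^2=\frac{\cB^2w^2-(\bv\cdot\bw)^2}{\Sigma}.
\end{equation}
Definition \eqref{mc} is then equivalent to
\begin{equation}\label{mcmax}
2m_c=\max_{0\leq\vartheta\leq\vartheta_0}\left(\cE\ell\cos\vartheta+\cB\xi_\perp\sin\vartheta\right),\qquad
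\vartheta_0=\arcsin\sqrt{\Delta/\Sigma}.
\end{equation}
Indeed, the unrestricted maximum equals $w$ and is attained at $\sin^2\vartheta=(\cB^2-\nu^2)/\Sigma$. Equations \eqref{ell} and \eqref{mcmax} show that $m_c\leq w/2$, and that $m_c$ is continuous in the parameters. We use \eqref{mcmax} for $\Delta=0$ as well.

Now assume $w>2m$. The component $q_2$ is constant on each null line, and it is a non--constant affine function of $\bk$. The reflection $q_2\to-q_2$ preserves $\xi$ and $D$, so it is enough to consider the half--space $U=\{\bk:q_2>0\}$.

The polynomial $P$ has real zeros $s_-\leq\kappa^2\leq s_+$. Let $J$ be the complement of $[s_-,s_+]$, joined into a single arc by the point $s=\infty$. The function $\Phi$ is continuous on $U\times J$, and at infinity it equals $w^2/4m^2>1$. Since $\Phi\geq\Sigma q_2^2/P$, it diverges at both ends of $J$, locally uniformly in $\bk$. Hence
\begin{equation}
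M(\bk)=\min_{s\in J}\Phi
\end{equation}
exists and is continuous on $U$. It has three properties.

\medskip\noindent
(a) \emph{$M<1$ somewhere in $U$.} Take $q_1=r=0$ and $q_2=1$. The projection of $\xi$ on the $(\hat0,\hat1)$ plane is timelike, since $\ell>0$. We can therefore satisfy $\xi\cdot p=-m$ with $p^2$ arbitrarily large, and this makes $\Phi$ arbitrarily small.

\medskip\noindent
(b) \emph{If $M>1$ somewhere in $U$, the theory is unstable, and there is a real momentum $p$ with}
\begin{equation}\label{tangent}
\xi\cdot p=-m,\qquad P>0,\qquad q\neq0,\qquad \Phi=1,\qquad \xi\cdot\partial\Phi=0 .
\end{equation}
By (a) and the connectedness of $U$, there are $\bk_j\to\bk_*\in U$ with $M(\bk_j)>1=M(\bk_*)$. At $\bk_*$ the minimum is attained at a finite $s_*\in J$, which gives \eqref{tangent}. Since $s_*$ is a zero of $D$ at $\bk_*$, there are zeros $s_j\to s_*$ of $D$ at $\bk_j$. For large $j$ they cannot be real, because they would then lie in $J$, where $\Phi>1$.

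\medskip\noindent
(c) \emph{If $\kappa,\cB>0$ and $M(\bk)\leq1$, all four frequencies at $\bk$ are real.} The function $\Phi$ exceeds $1$ near $s_\pm$ and near infinity, so $D$ has at least two zeros in $J$, counted with multiplicity. Moreover, $D=-\Sigma q^2X^2<0$ at $s_\pm$, while $D=\kappa^2\Pi^2\geq0$ at $s=\kappa^2$. This gives two more zeros in $(s_-,s_+)$.

\subsection{First case: $\Delta\leq0$, or $\Delta>0$ and $m\geq m_c$}

We show that the theory is stable. Suppose first that $\cE,\cB,\kappa>0$, that $w>2m$, and that the theory is unstable. By (c) and (b) there is a point satisfying \eqref{tangent}. We claim that this forces $\Delta\geq0$ and $m\leq m_c$.

The gradient of $\Phi$ is $\partial\Phi=2(G-\Lambda p)$, where $G\in V$ and
\begin{equation}
G=\left(\frac{\Sigma q_1}{P},\frac{\Sigma q_2}{P},\frac{\cE^2r}{X^2}\right),\qquad
\Lambda=\frac{2\cE^2r^2}{X^3}+\frac{\Sigma q^2(2X+\cB^2)}{P^2}.
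\end{equation}
The condition $P>0$ gives $X(X+\cB^2)>0$. Thus $X$ and $2X+\cB^2$ have the same sign, and $\Lambda\neq0$. Put
\begin{equation}
Y=\frac{\Sigma\cB^2q^2}{P^2},\qquad d=-s-\kappa^2=X-2\kappa^2,\qquad \tau=Yd^2\geq0 .
\end{equation}
Eliminating $r^2$ by means of $\Phi=1$, we obtain
\begin{equation}\label{three}
G\cdot p=1,\qquad X\Lambda=2-Yd,\qquad X^2G^2=\cE^2+Y(X^2+\cE^2s).
\end{equation}
These relations give
\begin{equation}\label{id1}
X^2(G-\Lambda p)^2=\Delta+Y(\Delta s-d^2)-sY^2d^2=(\Delta-\tau)(1+sY).
\end{equation}
The factor $1+sY$ is positive. This is clear for $s\geq0$. For $s<0$, the number $-sY$ is the product of $\Sigma q^2/P\leq1$ and $-\cB^2s/P<1$. On the other hand, $G-\Lambda p$ is orthogonal to the null vector $\xi$, so its square is non--negative. Hence $0\leq\tau\leq\Delta$, and we may write $\tau=\Sigma\sin^2\vartheta$ with $0\leq\vartheta\leq\vartheta_0$.

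To bound $m$, consider the vector
\[
h=\frac{\cB^2d}{2P}\,(q_1,q_2,0)\in V,
\]
which satisfies $|h|=\frac12\cB\sin\vartheta$ and $G\cdot h=\frac12Yd$. Using \eqref{three} again,
\begin{align}
X^2\Lambda^2\left[\Big|\frac{G}{\Lambda}-h\Big|^2-\frac{\cE^2}{4}\cos^2\vartheta\right]
&=X^2G^2-XYd\,(2-Yd)-\tfrac14(\cE^2-\tau)(2-Yd)^2\nonumber\\
&=Y\left[X-\tfrac12d(2-Yd)\right]^2-\cE^2Y\left(\kappa^2+\tfrac14\tau\right)\nonumber\\
&=\tfrac14Y(4\kappa^2+\tau)(\tau-\Delta)\;\leq\;0 .
\end{align}
The last condition in \eqref{tangent} says that $m=-\xi\cdot G/\Lambda$. Therefore
\begin{equation}
m\leq\ell\,\Big|\frac G\Lambda-h\Big|+\xi_\perp|h|
\leq\tfrac12\left(\cE\ell\cos\vartheta+\cB\xi_\perp\sin\vartheta\right)\leq m_c ,
\end{equation}
which proves the claim.

It remains to include equalities and degenerate backgrounds. Take any parameters with $\Delta\leq0$, or with $\Delta>0$ and $m\geq m_c$. Recall that $I_2$ is a non--zero polynomial and that $\Delta$ and $m_c$ are continuous. We can therefore approximate these parameters by others with $I_2\neq0$, $\kappa>0$ and $w\neq2m$, for which either $\Delta<0$, or $\Delta>0$ and $m>m_c$. An approximant with $w<2m$ or $I_2<0$ is stable, as shown before Section \ref{normal}. Any other has $\cE,\cB>0$ and $w>2m$, and is stable by the claim. The limit is then stable too.

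\subsection{Second case: $\Delta>0$ and $m<m_c$}

Here $\cE>0$ and $w>2m$, while $\cB$ and $\kappa$ may vanish. By (b), instability follows if we exhibit one null line with $M>1$.

For $0\leq\vartheta<\vartheta_0$ and $\varphi\in[0,2\pi]$, define $\zeta=(\zeta_1,0,\zeta_r)\in V$ by
\begin{equation}
\zeta_1=\tfrac12(\cE\cos\vartheta\sin\varphi+\cB\sin\vartheta),\qquad
\zeta_r=\tfrac12\cE\cos\vartheta\cos\varphi .
\end{equation}
The continuous function $-\xi\cdot\zeta$ vanishes for $\vartheta=0$ and a suitable $\varphi$. By \eqref{mcmax}, its supremum is $m_c$. We can thus fix the angles so that $-\xi\cdot\zeta=m$, and in particular $\zeta\neq0$. Consider the line
\begin{equation}
p=(0,0,\zeta_1,y,\zeta_r)+\lambda\xi,\qquad y=\tfrac12\sqrt{\Delta-\Sigma\sin^2\vartheta}>0 .
\end{equation}
It lies in the hyperplane $\xi\cdot p=-m$ and has $q_2=y$. Along it, $p^2=\zeta^2+y^2-2m\lambda$ and $p\cdot\zeta=\zeta^2-m\lambda$. Since $\zeta^2-y^2-\kappa^2=\cB\zeta_1\sin\vartheta$, we find
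\begin{equation}\label{line}
2(r\zeta_r+q_1\zeta_1)=X+\cB\zeta_1\sin\vartheta .
\end{equation}
Set
\[
P_0=P-\cB^2y^2=X^2+\cB^2X-\tfrac14\cB^2\left(\cE^2-\Sigma\sin^2\vartheta\right).
\]
Comparing the coefficients of $X^2$, $X$ and $1$ verifies the identity
\begin{equation}\label{square}
(X+\cB\zeta_1\sin\vartheta)^2-\frac{4\zeta_r^2X^2}{\cE^2}-\frac{4\zeta_1^2P_0}{\Sigma}
=\frac1\Sigma\Big[(\cB\cos\vartheta\sin\varphi-\cE\sin\vartheta)X-\cE\cB\zeta_1\Big]^2 .
\end{equation}

Suppose that $\Phi\leq1$ at some point of the line with $P>0$. Then $\alpha=\cE^2r^2/X^2\leq1$. Also $P\geq\Sigma y^2$, so $P_0\geq\cE^2y^2>0$. The Cauchy--Schwarz inequality, together with \eqref{line} and \eqref{square}, gives
\begin{equation}
\left(\alpha+\frac{\Sigma q_1^2}{P_0}\right)\left(\frac{4\zeta_r^2X^2}{\cE^2}+\frac{4\zeta_1^2P_0}{\Sigma}\right)
\geq4(r\zeta_r+q_1\zeta_1)^2
\geq\frac{4\zeta_r^2X^2}{\cE^2}+\frac{4\zeta_1^2P_0}{\Sigma}>0 .
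\end{equation}
Thus $\Sigma q_1^2\geq(1-\alpha)P_0$. Adding $\Sigma y^2>(1-\alpha)\cB^2y^2$ yields $\Sigma q^2>(1-\alpha)P$. This means $\Phi>1$, a contradiction. Hence $M>1$ on this line, and the proof of \eqref{main} is complete.

\subsection{Consequences}

For a fixed background with $\Delta>0$ there are three regimes, apart from the characteristic value $m=w/2$:
\begin{center}
\begin{tabular}{lll}
Galilean mass & Norm & Frequencies\\ \hline
$m>w/2$ & positive & real and bounded below\\
$m_c\leq m<w/2$ & one ghost & real\\
$0<m<m_c$ & one ghost & complex for some $\bk$ in a bounded set
\end{tabular}
\end{center}
If $\Delta\leq0$, the last regime is absent. All backgrounds with $\bw=0$ belong to the first regime. This explains why \eqref{old} is real even when $\cE=|n|$ exceeds $2\kappa$.

The middle regime does occur. Take $\kappa=n=0$ and $\bv=0$, and let $\gamma\in[0,\pi)$ be the angle between non--zero vectors $\bw$ and $\bwt$. Then $\cE^2=w|\bwt|(1+\cos\gamma)$ and $\cB^2=w|\bwt|(1-\cos\gamma)$, so
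\begin{equation}
m_c=\frac w2\quad\text{for }\gamma\leq\frac\pi2,\qquad
m_c=\frac w2\sin\gamma\quad\text{for }\gamma\geq\frac\pi2 .
\end{equation}
As a check, at $\bk=0$ we have $D=s^2\left(s^2-|s\bw/2m-m\bwt|^2\right)$. Its zeros are complex exactly when $w\sin\gamma>2m$, so for obtuse angles the instability sets in at $\bk=0$.

\section{Dimensional reduction}\label{planar}

The planar model of \cite{BSV} has $v_{53}=2\mu$ and $v_{43}=2\tilde\mu$, with the other components zero, together with $k_3=0$ and $\mathcal A_3=0$. In \eqref{matrix} the component $\psi_3$ then decouples and accounts for one factor $X$ of $D$. From \eqref{RPi},
\[
\Pi=0,\qquad R=4(\mu\omega-m\tilde\mu)^2+8\mu\tilde\mu\,\bk^2 .
\]
For $\kappa>0$ one planar mode keeps the free frequency $(\bk^2+\kappa^2)/2m$. The other two solve $X^2=R$, and for $|\mu|\neq m$ they are
\begin{align}
\omega_\pm&=\frac{m(\bk^2+\kappa^2-2\mu\tilde\mu)\pm\sqrt{Q}}{2(m^2-\mu^2)},\\
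Q&=\left[\mu(\bk^2+\kappa^2)-2m^2\tilde\mu\right]^2+8\mu\tilde\mu(m^2-\mu^2)\bk^2 .
\end{align}
No condition on the magnetic field is needed. For $\tilde\mu=0$ we recover the masses $m\pm\mu$ found in \cite{BSV}, and for $\mu=0$ the rest energy is shifted by $\pm\tilde\mu$.

With both couplings present an instability can appear. For $|\mu|<m$ the frequencies are real by \eqref{unit}. For $|\mu|>m$, a negative $Q$ requires $\mu\tilde\mu>0$, and we may take both couplings positive. Then $Q<0$ is equivalent to
\[
\left|\mu\bk^2+\mu\kappa^2-2m^2\tilde\mu\right|<\sqrt{8\mu\tilde\mu(\mu^2-m^2)}\;|\bk| .
\]
This has a solution exactly when $\mu\kappa^2-2m^2\tilde\mu<2\tilde\mu(\mu^2-m^2)$. The planar model is therefore unstable if and only if
\begin{equation}
|\mu|>m\qquad\text{and}\qquad 2\mu\tilde\mu>\kappa^2 .
\end{equation}
This direct calculation agrees with \eqref{main}, since for $\mu\tilde\mu>0$ we have $\cE^2=8\mu\tilde\mu$, $\cB=0$ and $m_c=|\mu|$.

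\section{Podolsky theory in an arbitrary background}\label{pod}

Following \cite{BSV}, set $\kappa=0$ and add to \eqref{action} the Podolsky term \cite{Podolsky}
\[
-\frac{1}{2a^2}\,\partial_\mu\mathcal F^{\mu\alpha}\,\partial_\nu\mathcal F^\nu{}_\alpha,\qquad a>0 .
\]
The field equation becomes $(1-\Box/a^2)\partial_\mu\mathcal F^{\mu\nu}=\mathcal J^\nu$. In momentum space this multiplies \eqref{L1} by $g=1-s/a^2$ and leaves \eqref{L3} unchanged. The determinant in the gauge--invariant variables $(\bpsi,f')$ is
\begin{equation}\label{DP}
D_{\rm P}=\det\begin{pmatrix}gs-iC&\bv'\\ \bv'^T&g\end{pmatrix}=g^4s^3-g^2sR+\Pi^2 .
\end{equation}
It has degree seven in $s$, with leading coefficient $a^{-8}$. Write $\bk=\rho\hat\bk$, with $\hat\bk$ a fixed unit vector. There are three possibilities.

First, let $\bw\neq0$ and put $s=\rho z$. As $\rho\to\infty$ we have $R/\rho^4\to w^2/4m^2$ and $\Pi=O(\rho^2)$. Thus
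\[
a^8\rho^{-7}D_{\rm P}\to z^3\left(z^4-\frac{a^4w^2}{4m^2}\right).
\]
By continuity of the zeros, there is a mode with
\begin{equation}\label{g1}
\mathrm{Im}\,\omega\simeq\frac{a}{2m}\sqrt{\frac{w}{2m}}\;|\bk| .
\end{equation}

Second, let $\bw=0$ and $(n,\bv)\neq0$. Choose $\hat\bk$ so that $\beta^2=n^2+|\hat\bk\times\bv|^2>0$. Now $R=|n\bk+\bk\times\bv-m\bwt|^2+s\bv^2$ and $\Pi=O(\rho)$. With $s=\rho^{1/2}z$ we obtain
\[
a^8\rho^{-7/2}D_{\rm P}\to z^3(z^4-a^4\beta^2),
\]
so there is a mode with
\begin{equation}\label{g2}
\mathrm{Im}\,\omega\simeq\frac{a}{2m}\sqrt{|\beta|\,|\bk|}\,.
\end{equation}
For $\bv=0$ this agrees with the frequencies found in \cite{BSV}.

Third, let only $\bwt$ be present. Then $D_{\rm P}=g^2s\,(g^2s^2-m^2\bwt^2)$. The equations $s-s^2/a^2=\pm m|\bwt|$ both have real solutions exactly when $4m|\bwt|\leq a^2$.

We conclude that
\begin{equation}\label{podmain}
\text{the Podolsky model is stable}\iff \bw=\bv=0,\quad n=0,\quad 4m|\bwt|\leq a^2 .
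\end{equation}
By \eqref{boost}, the first two possibilities are exactly the backgrounds that break boost invariance. For each of them, however weak, the amplification at a fixed time $t>0$ exceeds every power of $|\bk|$. The Cauchy problem is then ill posed in Sobolev spaces.

\section{Final remarks}\label{final}

We have extended the birefringent dispersion relation of \cite{BSV} from one background parameter to all ten, with the result \eqref{D}. The reduction \eqref{schr} shows that unitarity depends only on the ratio $w/2m$. Criterion \eqref{main} settles spectral stability on the whole parameter space. A growing mode needs both a ghost and a real eigenvalue $\cE>2\kappa$. These two conditions are sufficient when $\cB^2-\nu^2\leq\Delta$. Otherwise the threshold drops to the smaller mass given in \eqref{mc}.

In the planar model, the two Chern--Simons couplings can together produce an instability that neither produces alone. In the Podolsky model, real frequencies require a background that preserves boosts and is sufficiently small.

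Our analysis concerns the free theory with $m\neq0$. In the window $m_c\leq m<w/2$ the frequencies are real but the norm is indefinite, and interactions may destabilize the system. A natural next step is to study that window with matter fields, which can exchange Galilean mass with the vector field.

\end{document}
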